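\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\diam}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[On the weight of the theta operator modulo prime powers]{On the weight of the theta operator modulo prime powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge 5$ be a prime. Chen and Kiming proved that the operator $\theta=q\,d/dq$ takes modular forms modulo $p^m$ of weight $k$ and level prime to $p$ to forms of weight $k+2+2p^{m-1}(p-1)$. They also proved that for $m\ge2$ no smaller weight will do if the form has filtration $k$ modulo $p$ and $p\nmid k$.

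We give a short proof of their theorem. The congruence for $E_2$ on which it depends is read off from the generating series of the Eisenstein series after one change of variable. The argument needs no $p$-adic modular forms, no $V$ operator, and no forms of level divisible by $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Fix a prime $p\ge5$, a positive integer $N$ prime to $p$, and $m\in\N$. Let $M_k(N,\Z)$ be the module of modular forms of weight $k$ on $\Gamma_1(N)$ with integral $q$-expansion at $\infty$, and put $M_k(N,R):=M_k(N,\Z)\otimes R$ for a ring $R$. Every form over $\Z/p^m\Z$ then lifts to $\Z_p$, and a form over $\Q_p$ lies in $M_k(N,\Z_p)$ exactly when its $q$-expansion lies in $\Z_p[[q]]$. Congruences between forms are congruences between $q$-expansions. For $f\not\equiv0\pmod p$, the filtration $w_{p^m}(f)$ is the least weight of a form on $\Gamma_1(N)$ congruent to $f$ modulo $p^m$.

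For even $k\ge2$ put
$$
G_k:=-\frac{\mathrm B_k}{2k}+\sum_{r,s\ge1}r^{k-1}q^{rs},\qquad E_k:=-\frac{2k}{\mathrm B_k}\,G_k,
$$
where the $\mathrm B_k$ are the Bernoulli numbers. These series are modular forms of level $1$ when $k\ge4$. We abbreviate
$$
P:=\tfrac1{12}E_2=-2G_2,\qquad A:=E_{p-1},\qquad B:=\tfrac1{12}E_{p+1}.
$$
The congruences of von Staudt and Kummer give $A\equiv1$ and $B\equiv P\pmod p$.

Let $\theta:=q\,d/dq$. If $f$ is a form of weight $k$, then $\partial f:=\theta f-kPf$ is a form of weight $k+2$. Hence $\theta f$ is congruent modulo $p$ to the form $A\,\partial f+kBf$ of weight $k+p+1$. Serre \cite{serre_zeta} showed that $\theta$ acts on $p$-adic modular forms, so that $\theta f$ is modular of some weight modulo every power of $p$. Chen and Kiming determined the weight. The purpose of this note is to give a simpler proof of their result \cite[Theorem 1]{ck}, which is the following.

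\begin{thm}[Chen--Kiming]\label{main}
Put $k(m):=2+2p^{m-1}(p-1)$.
\smallskip

\noindent (i) The rule $\sum\alpha_nq^n\mapsto\sum n\alpha_nq^n$ defines a linear map
$$
\theta:M_k(N,\Z/p^m\Z)\rightarrow M_{k+k(m)}(N,\Z/p^m\Z)
$$
which takes cusp forms to cusp forms.
\smallskip

\noindent (ii) This map satisfies $T_\ell\theta=\ell\cdot\theta T_\ell$ for every prime $\ell\ne p$, and also for $\ell=p$ when $k\ge m$.
\smallskip

\noindent (iii) Suppose that $m\ge2$ and $p\nmid k$. If $f\in M_k(N,\Z/p^m\Z)$ is nonzero modulo $p$ and $w_p(f)=k$, then
$$
w_{p^m}(\theta f)=k+k(m).
$$
\end{thm}

The difficulty lies in finding a form of weight $k(m)$ that is congruent to $P$ modulo $p^m$, together with the exact power of $A$ that divides it. Chen and Kiming expand $G_2$ as $\sum_jp^j\,G_2^\ast\mid V^j$ and approximate the $p$-adic Eisenstein series $G_2^\ast$ by classical ones, using Serre's theorem on constant terms. They then remove the operators $V$ one at a time by means of Serre's estimate for the trace from $\Gamma_0(p)$. That estimate is too weak for the last term, which is treated separately.

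We replace all of this by a comparison of coefficients in one Laurent series (Lemma \ref{coefficients}) and a telescoping sum. The only facts about modular forms that enter are the modularity of $G_k$ for $k\ge4$ and the two congruences modulo $p$ above. The passage from $P$ to the theorem follows the plan of \cite{ck}. For part (iii) it uses the same three classical facts as that paper, and these are stated in Section \ref{theta}.

Several of the ingredients have a history. The use of expansion coefficients of index $p^j$ to approximate the unit root subspace, and so $E_2$, goes back to Katz \cite{katz_internal}. The construction closest to ours is that of Blakestad and Grant \cite{bg}. They obtain the constant in the differential equation of the $p$-adic Weierstrass zeta function as a limit of quotients of polynomials of weights $p^j+1$ and $p^j-1$. Parts (a) and (b) of Lemma \ref{coefficients} are a $q$-expansion version of this. An Artin--Schreier equation for a zeta function in characteristic $p$, like the one behind part (c), occurs in work of Voloch \cite{voloch}. What we add is that the differences of consecutive quotients yield both the weight $k(m)$ and its optimality.

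Among the sequels to \cite{ck}, the papers \cite{kl} and \cite{arr} study iterates of $\theta$, the paper \cite{ahrr} gives an expression for $E_2$ modulo $p^2$, and \cite{acw} treats $G_k$ modulo $p^m$ for $k\ge4$. We know of no earlier proof of Theorem \ref{main} for general $m$ other than the original one.

\section{The theta operator modulo \texorpdfstring{$p^m$}{p\textasciicircum m}}

\subsection{Eisenstein series}\label{eisenstein}
Everything we need to know about $P$ is contained in one congruence.

\begin{prop}\label{P_modpm}
Put $d:=p^{m-1}-2(p^{m-1}-1)/(p-1)$. There is a form $H$ over $\Z_p$, of level $1$ and weight $p^{m-1}(p+1)-(p-1)$, such that
$$
F:=A^d\left(p^{m-1}B^{p^{m-1}}+AH\right)\in M_{k(m)}(1,\Z_p)
$$
satisfies $F\equiv P\pmod{p^m}$.
\end{prop}

We prepare for the proof by approximating $P$ by quotients of modular forms. Write $R:=\Z_p[[q]]$.

\begin{lem}\label{coefficients}
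For $j\ge0$ there are $a_j\in M_{p^j-1}(1,\Z_p)$, $b_j\in M_{p^j+1}(1,\Z_p)$ and $c_j\in R$, with $a_0=1$ and $b_0=0$, such that:
\begin{enumerate}
\item[(a)] $a_jP-b_j=p^jc_j$;
\item[(b)] $a_j\equiv1\pmod p$;
\item[(c)] $c_{j+1}\equiv c_j^p+h_j\pmod p$ for some $h_j\in M_{p^{j+1}+p}(1,\Z_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
We work with Laurent series in a variable $z$ over $\Q_p[[q]]$. Put $u:=e^z$, $x:=u-1$ and $D:=d/dz=u\,d/du=(1+x)\,d/dx$. Expanding the exponentials gives the classical identity
\begin{equation}\label{zeta}
\zeta:=\frac12+\frac1{u-1}-\sum_{r,s\ge1}(u^r-u^{-r})q^{rs}
=\frac1z-2\sum_{\substack{k\ge2\\ k\text{ even}}}G_k\frac{z^{k-1}}{(k-1)!}.
\end{equation}
The first expression shows integrality and the second shows modularity. The variable
$$
t:=-3\,\frac{D^2\zeta}{D^3\zeta}
$$
retains both properties, as we now check.

By the first expression, $\zeta\in x^{-1}+R[[x]]$. So $D^2\zeta$ and $D^3\zeta$ lie in $R((x))$ and have leading terms $2x^{-3}$ and $-6x^{-4}$. As $p\ge5$, it follows that $t\in x+x^2R[[x]]$, and therefore $R((x))=R((t))$.

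Say that a series has \emph{weight} $w$ if its coefficient of $z^n$ lies in $M_{n+w}(1,\Q_p)$ for every $n$. Thus $z$ has weight $-1$, and by the second expression $Z:=\zeta-Pz$ has weight $1$. The operator $D$ raises weights by $1$. Weights add in products, and they subtract in quotients when the denominator has constant leading coefficient. Hence $t=-3D^2Z/D^3Z=z+\cdots$ has weight $-1$. Write $[t^n]$ for the coefficient of $t^n$. Subtracting leading terms one at a time, we see that $[t^n]\phi\in M_{n+w}(1,\Q_p)$ for every series $\phi$ of weight $w$.

Now let $n=p^j$ and define
$$
a_j:=n\,[t^n]z,\qquad b_j:=-n\,[t^n]Z,\qquad c_j:=[t^n]\zeta .
$$
Then $a_j$ and $b_j$ are forms over $\Q_p$ of weights $n-1$ and $n+1$, and $c_j\in R$. We have $a_0=1$, and $b_0=0$ since $Z=t^{-1}+O(t^3)$. Part (a) is the coefficient of $t^n$ in $Pz+Z=\zeta$.

Since residues do not depend on the choice of variable,
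$$
a_j=\Res\frac{dz}{t^n}=\Res\left(\frac xt\right)^{n}\frac{dx}{x^n(1+x)}.
$$
This lies in $R$, and then so does $b_j$ by (a). As $n$ is a power of $p$, we have $(x/t)^n\equiv1$ modulo $(p,x^n)$. Hence $a_j\equiv(-1)^{n-1}=1\pmod p$, which is (b).

For (c) we use the congruence
\begin{equation}\label{AS}
\zeta-\zeta^p\equiv D^{p-1}\zeta\pmod p .
\end{equation}
Both sides are additive modulo $p$, so it can be checked on each of the three summands defining $\zeta$. For the constant, both sides vanish. For the double sum, both sides delete the terms with $p\mid r$ and keep the others. For $1/(u-1)$ the claim is an identity in $\F_p(u)$, which follows in the same way from the expansion $-\sum_{r\ge0}u^r$. Finally, $D^{p-1}\zeta=D^{p-1}Z$ lies in $R((t))$ and has weight $p$. So the coefficient of $t^{p^{j+1}}$ in \eqref{AS} gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_modpm}]
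By part (a) of the Lemma,
$$
g_j:=p^{-j}(a_jb_{j+1}-a_{j+1}b_j)=a_{j+1}c_j-p\,a_jc_{j+1}.
$$
Thus $g_j\in M_{p^j(p+1)}(1,\Z_p)$, and $g_j\equiv c_j\pmod p$ by (b). The $a_j$ are units of $R$, and
\begin{equation}\label{telescope}
P\equiv\frac{b_m}{a_m}
=\sum_{j=0}^{m-1}\left(\frac{b_{j+1}}{a_{j+1}}-\frac{b_j}{a_j}\right)
=\sum_{j=0}^{m-1}\frac{p^jg_j}{a_ja_{j+1}}\pmod{p^m}.
\end{equation}

To clear the denominators, put
$$
n_j:=p^{m-1-j},\qquad d_j:=p^{m-1}-2\,\frac{p^{m-1}-n_j}{p-1}.
$$
Then $d_j$ is a multiple of $n_j$, and $d_0>\dots>d_{m-1}=d>0$. If $y\equiv1\pmod p$, then $p^jy^{n_j}\equiv p^j\pmod{p^m}$. Applying this to $y=a_ja_{j+1}$ and to $y=A$ turns \eqref{telescope} into
\begin{equation}\label{cleared}
P\equiv\sum_{j=0}^{m-1}p^jA^{d_j}g_j\,(a_ja_{j+1})^{n_j-1}\pmod{p^m}.
\end{equation}
Every summand here is a form of weight
$$
(p-1)d_j+2+n_j(p^{j+1}+p^j-2)=k(m).
$$

The summands with $j<m-1$ are divisible by $A^{d+1}$, and the last one is $p^{m-1}A^dg_{m-1}$. It therefore suffices to show that
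$$
g_j\equiv B^{p^j}+AH_j\pmod p
$$
for some form $H_j$ over $\Z_p$ of level $1$ and weight $p^j(p+1)-(p-1)$. For $j=0$ we have $g_0\equiv c_0=P\equiv B$. By (c),
$$
g_{j+1}\equiv g_j^p+A^{(p^{j+2}-p)/(p-1)}h_j\pmod p,
$$
where all three terms have the same weight. The claim follows by induction.
\end{proof}

\begin{remark}
Explicitly, $t=z-\frac1{180}E_4z^5+\frac1{1512}E_6z^7+\cdots$. For $p=5$ this gives $a_1=E_4/36$ and $b_1=-E_6/288$, and part (a) of Lemma \ref{coefficients} says that $2E_2E_4+3E_6\equiv0\pmod5$.
\end{remark}

\subsection{Construction and properties of the \texorpdfstring{$\theta$}{theta} operator}\label{theta}
The operator $\partial$ commutes with the slash action of $\SL_2(\Z)$. In particular it commutes with the diamond operators $\diam{\ell}$, and it preserves cusp forms. The diamond and Hecke operators preserve $M_k(N,\Z_p)$ for $k\ge1$, cf.\ \cite[\S 12]{di}. We set $\diam{\ell}:=0$ when $\ell\mid N$.

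The following three facts are needed only for part (iii).
\begin{enumerate}
\item[(S)] If two forms on $\Gamma_1(N)$ over $\Z_p$ are congruent modulo $p^m$ and nonzero modulo $p$, then their weights are congruent modulo $p^{m-1}(p-1)$. See \cite[Th\'eor\`eme 1]{serre_zeta} for level $1$ and \cite[Corollary 4.4.2]{katz_padic} in general.
\item[(Z)] As Katz modular forms over $\F_p$, the forms $A$ and $B$ have no common zero \cite[Remark on p.~57]{katz_modp}.
\item[(K)] A Katz modular form over $\F_p$ of weight at least $2$ lifts to $\Z_p$ if it is on $\Gamma_1(N)$ with $N\ge5$ \cite[Theorem 12.3.7]{di}, or if it has full level $n\ge3$ with $p\nmid n$ \cite[Theorem 1.7.1]{katz_padic}.
\end{enumerate}
Over $\Z_p$, the Katz forms of weight $k$ on $\Gamma_1(N)$ are just the elements of $M_k(N,\Z_p)$, by the $q$-expansion principle.

\begin{proof}[Proof of Theorem \ref{main}]
We lift $f$ to $M_k(N,\Z_p)$ throughout. We may assume $k\ge1$, as $\theta$ kills constants.
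\smallskip

\noindent{\it (i)} With $F$ as in Proposition \ref{P_modpm}, put
$$
\Theta f:=A^{2p^{m-1}}\partial f+kFf\in M_{k+k(m)}(N,\Z_p).
$$
The map $\Theta$ is linear and preserves cusp forms, and $\Theta f\equiv\partial f+kPf=\theta f\pmod{p^m}$.
\smallskip

\noindent{\it (ii)} Since $A$ and $F$ have level $1$, the map $\Theta$ commutes with $\diam{\ell}$. Write $f=\sum\alpha_nq^n$ and $\diam{\ell}f=\sum\beta_nq^n$. Then $T_\ell f=\sum(\alpha_{\ell n}+\ell^{k-1}\beta_{n/\ell})q^n$, where $\beta_{n/\ell}=0$ if $\ell\nmid n$. Using this formula in the weights $k$ and $k+k(m)$, we get
$$
T_\ell\Theta f-\ell\,\Theta T_\ell f\equiv\ell^k\left(\ell^{2p^{m-1}(p-1)}-1\right)\sum_n n\beta_{n/\ell}\,q^n\pmod{p^m}.
$$
The factor in front of the sum is divisible by $p^m$ if $\ell\ne p$, and also if $\ell=p$ and $k\ge m$.
\smallskip

\noindent{\it (iii)} Since $p\nmid k$, Lemma \ref{coprime} below applies to $f$. It shows first that $\theta f\not\equiv0\pmod p$, for otherwise $kBf\equiv-A\,\partial f\pmod p$.

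By Proposition \ref{P_modpm},
$$
\Theta f=A^d\left(kp^{m-1}B^{p^{m-1}}f+Af_1\right),
$$
where $f_1:=kHf+A^{2p^{m-1}-d-1}\partial f$ has weight $\kappa:=k+p^{m-1}(p+1)-(p-1)$. Suppose that $\Theta f$ is congruent modulo $p^m$ to a form $g$ of smaller weight. By (S), the two weights differ by $e(p-1)$, where $e$ is a positive multiple of $p^{m-1}$. As $m\ge2$, we have $d<p^{m-1}\le e$. Cancelling the unit $A^d$ of $R$ in the congruence $\Theta f\equiv A^eg\pmod{p^m}$ gives
$$
kp^{m-1}B^{p^{m-1}}f\equiv A\left(A^{e-d-1}g-f_1\right)\pmod{p^m}.
$$
The form in parentheses has weight $\kappa$, and its $q$-expansion must be divisible by $p^{m-1}$. So it equals $kp^{m-1}h$ with $h\in M_\kappa(N,\Z_p)$. Then $B^{p^{m-1}}f\equiv Ah\pmod p$, contradicting Lemma \ref{coprime}.
\end{proof}

It remains to prove the lemma just used. It is a version of \cite[Lemma 3]{ck}. For $N\le4$ we average over an auxiliary full level, an approach suggested in \cite[Remark 2]{ck}.

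\begin{lem}\label{coprime}
Let $f\in M_k(N,\Z_p)$ be nonzero modulo $p$, with $w_p(f)=k\ne p$, and let $n\ge1$. Then no form $h\in M_{k+n(p+1)-(p-1)}(N,\Z_p)$ satisfies $B^nf\equiv Ah\pmod p$.
\end{lem}

\begin{proof}
By the $q$-expansion principle, such a congruence would be an equality of Katz forms over $\F_p$. By (Z), the quotient $\eta:=f/A=h/B^n$ would have no poles. It would thus be a Katz form of weight $k-p+1$ with the same $q$-expansion as $f$. We show that $\eta$ lifts to $\Z_p$, which contradicts $w_p(f)=k$.

The weight of $\eta$ is not negative because $\eta\ne0$, and it is not $1$ because $k\ne p$. In weight $0$ the form $\eta$ is constant and so lifts. In weight at least $2$, (K) gives a lift if $N\ge5$. If $N\le4$, then $N\mid12$. Over both $\Z_p$ and $\F_p$, the Katz forms on $\Gamma_1(N)$ are then the forms of full level $12$ fixed by the subgroup $G\subseteq\GL_2(\Z/12\Z)$ that stabilizes the underlying $\Gamma_1(N)$-structure. Lift $\eta$ in full level $12$ by (K), and average the lift over $G$. This is possible because $\#G$ divides $\#\GL_2(\Z/12\Z)=2^9\cdot3^2$, which is prime to $p$.
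\end{proof}

\end{document}
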